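\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\bd}{\partial}
\newcommand{\oo}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ha}{\mathscr{H}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Sol}{\mathscr{S}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The foliation question for the Bernoulli problem]{The interior Bernoulli problem in convex domains:\\ a global branch of solutions which need not be a foliation}
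\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a ball, the free boundaries of the interior Bernoulli problem foliate the domain minus its center. We study the question, going back to Flucher and Rumpf, whether this picture persists in every convex domain. For the $p$-Laplacian in any bounded convex domain we construct a connected family of convex solutions joining the boundary to arbitrarily small sets. In particular there are at least two convex solutions above the Bernoulli constant. For $p=2$ the family shrinks to the harmonic center. We then answer the foliation question in the negative for every $N\geq3$ and $p>1$: for an open set of convex domains there are solutions which are disjoint and solutions whose free boundaries cross.
\end{abstract}

\maketitle

\section{Introduction}
A conductor is to be placed inside a grounded container so that the electric field has the same strength all over its surface. This is the interior free boundary problem of Bernoulli. The same equations describe a hollow vortex in an ideal fluid and the critical shapes of an insulating layer of given volume.

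In what follows $N\geq2$, $1<p<\infty$ and $\Delta_pu=\dive(|Du|^{p-2}Du)$. Unless otherwise stated, $\oo\subset\rn$ is a bounded convex domain, with no regularity assumption.

\medskip
\emph{The interior Bernoulli problem}

\noindent For $\tau>0$, one looks for a compact set $K\subset\oo$ and a function $u$ with
\begin{equation}\label{B}
\begin{cases}
\Delta_p u=0 &\text{in }\oo\setminus K,\\
u=0 &\text{on }\bd\oo,\\
u=1,\ |Du|=\tau &\text{on }\bd K.
\end{cases}
\end{equation}
The last condition means that $|Du(x)|\to\tau$ as $x\in\oo\setminus K$ tends to any point of $\bd K$. Since $K$ determines $u$ and $\tau=\tau(K)$, we call $K$ itself a \emph{solution}. It is a \emph{convex solution} if it is a convex body, that is, a compact convex set with nonempty interior.

\medskip
When $\oo$ is a ball, the solutions are the concentric balls. There is none for $\tau$ below a threshold, one at the threshold, and two above it. As $\tau\to\infty$ the larger one, called elliptic, expands to $\oo$, and the smaller one, called hyperbolic, shrinks to the center. Together, the free boundaries foliate $\oo$ minus a point.

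The elliptic half of this picture is well understood in convex domains, thanks to the method of subsolutions of Beurling \cite{Be}, developed by Acker \cite{A1,A2} and, for $p\neq2$, by Henrot and Shahgholian \cite{HS}. If $\oo$ is of class $C^1$, problem \eqref{B} is solvable exactly when $\tau$ is at least the \emph{Bernoulli constant} $\La(\oo)$, and then it has a largest solution, which is convex. Cardaliaguet and Tahraoui \cite{CT1} for $p=2$, and Bianchini and Salani \cite{BS} for all $p$, proved that the largest solution is a concave function of $1/\tau$ with respect to Minkowski addition, and that the solution at $\tau=\La(\oo)$ is unique.

Much less is known about the other half. Hyperbolic solutions are saddle points of the functional of Alt and Caffarelli \cite{AC}, and subsolutions do not detect them. Their systematic study was started by Flucher and Rumpf \cite{FR}. Minimizing the capacity at fixed volume \cite{AAC,FR} gives weak solutions, and small minimizers concentrate at harmonic centers \cite{F}. However, this construction does not prescribe $\tau$, and it gives neither convexity nor a continuous family. Henrot and Onodera \cite{HO} proved that a nondegenerate, monotone hyperbolic solution can be continued to a foliation for a short range of parameters. The introduction of \cite{HO} records two open questions, which originate in \cite{FR}.
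\begin{itemize}
\item[(Q1)] Is there a family of hyperbolic solutions shrinking to a point? Flucher and Rumpf conjectured that there is one, with a nondegenerate harmonic center as its limit.
\item[(Q2)] Do the solutions in a general convex domain form a foliation, as they do in a ball?
\end{itemize}
These two questions are the subject of this paper.

\section{Main Results}

Families of convex sets always carry the Hausdorff metric. Our first result answers (Q2) in the negative.

\begin{theorem}\label{nofol}
Let $N\geq3$, $p>1$ and $k\geq2$. There are numbers $0<d_1<\dots<d_k$ and a nonempty open family of bounded convex domains of $\rn$ such that, for every $\oo$ in the family:
\begin{enumerate}
\item[(i)] for each $i$ there is a convex solution of diameter $d_i$;
\item[(ii)] if $i\neq j$, every convex solution of diameter $d_i$ is disjoint from every convex solution of diameter $d_j$;
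\item[(iii)] there are two convex solutions whose free boundaries cross, that is, their interiors meet and neither solution contains the other.
\end{enumerate}
\end{theorem}

Being open, the family contains smooth uniformly convex domains. By (iii), the free boundaries do not form a foliation. By (ii), one cannot even select a continuous nested family of convex solutions running from a point to $\oo$, since such a family would take all the diameters $d_i$.

The basic example is explicit. Writing $x=(x',x_N)$, it is the flat oblique cone
\begin{equation}\label{cone}
\oo_{a,\ep}=\{x\in\rn:\ 0<x_N<1-\ep(|x'|-ax_1)\},
\end{equation}
with $a<1$ close to $1$ and $\ep$ small. We show that a convex solution of diameter $d$ must lie at a distance comparable to $d/\sqrt{1-a}$ from the apex. As they grow, the solutions therefore travel much faster than they expand.

What does survive in every convex domain is the existence of a global branch.

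\begin{theorem}\label{branch}
Let $N\geq2$, $p>1$ and let $\oo\subset\rn$ be a bounded convex domain. There are a number $\La>0$ and two connected sets $\CC^+$, $\CC^-$ of convex solutions with the following properties.
\begin{enumerate}
\item[(i)] Convex solutions exist exactly for $\tau\geq\La$. For each such $\tau$ there is a largest one $\widetilde K(\tau)$, and $\CC^+=\{\widetilde K(\tau):\tau\geq\La\}$.
\item[(ii)] $\CC^-\cap\CC^+=\{\widetilde K(\La)\}$, and $\CC^-$ contains a solution for every $\tau\geq\La$. Hence there are at least two convex solutions for every $\tau>\La$.
\item[(iii)] If $K_n\notin\CC^+$ are convex solutions and $\tau(K_n)\to\infty$, then $\diam K_n\to0$.
\item[(iv)] The connected set $\CC=\CC^+\cup\CC^-$ contains solutions of every volume in $(0,|\oo|)$ and of every diameter in $(0,\diam\oo)$. Their free boundaries cover $\oo$, with the exception of at most one point.
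\end{enumerate}
\end{theorem}

For $C^1$ domains $\La=\La(\oo)$, and part (i) is known from \cite{HS,CT1,BS}. The new content is (ii)--(iv).

For the Laplacian we can identify the end of the branch. The \emph{Robin function} of $\oo$ is $H(x,x)$, where $H$ is the regular part of the Green function. In a bounded convex domain it has exactly one critical point, the \emph{harmonic center}; see \cite{CF} for $N=2$ and \cite{CT2} for $N\geq3$.

\begin{theorem}\label{center}
If $p=2$, the solutions $K_n$ in Theorem \ref{branch}(iii) converge to the harmonic center of $\oo$.
\end{theorem}

Thus in every convex domain the shrinking family asked for in (Q1) exists as a connected set, and it extends all the way to the elliptic branch. No nondegeneracy is assumed. We do not prove that $\CC^-$ is an arc, that its elements are hyperbolic in the linearized sense of \cite{FR,HO}, or that the number of solutions is exactly two.

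Section \ref{prelim} collects notation and known facts, and Section \ref{lemmas} contains some lemmas on convex rings. The branch is constructed in Section \ref{secbranch}. In Section \ref{secsmall} we study small solutions and complete the proofs of Theorems \ref{branch} and \ref{center}. Theorem \ref{nofol} is proved in Section \ref{seccone}.

\section{Notation and Preliminaries}\label{prelim}

We denote by $B(x,r)$ the open ball, by $|E|$ the Lebesgue measure, and by $\omega_m$ the volume of the unit ball of $\R^m$. Integrals over hypersurfaces are taken with respect to $\Ha^{N-1}$.

\subsection{Convex bodies}
For a convex body $K$, let $h_K$ be its support function and $P(K)=\Ha^{N-1}(\bd K)$ its perimeter. We use the following standard facts; see \cite{S}. The perimeter is monotone under inclusion, and the measure $\Ha^{N-1}|_{\bd K}$ depends weakly continuously on $K$. The part of a convex hypersurface inside a ball of radius $\rho$ has area at most $C\rho^{N-1}$. By the coarea formula,
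\begin{equation}\label{shell}
|\{x\in K:\ \dist(x,\bd K)\le\delta\}|\le\delta P(K).
\end{equation}
In particular $|K|\le rP(K)$, where $r$ is the inradius of $K$.

\subsection{Capacitary functions of convex rings}
Let $K\subset\oo$ be a convex body. Its capacitary function $u=u_K$ is $p$-harmonic in $\oo\setminus K$, continuous on $\rn$, equal to $1$ on $K$ and equal to $0$ outside $\oo$. We set
$$
v=v_K=1-u,\qquad K(s)=\{v\le s\}\quad(0\le s<1),\qquad h(\theta,s)=h_{K(s)}(\theta).
$$
By Lewis's theorem \cite{L}, $v$ is smooth with $Dv\neq0$ in $\oo\setminus K$, and for $0<s<1$ the set $K(s)$ is a convex body with positive principal curvatures. We write $\nu=Dv/|Dv|$. If $x(\theta,s)$ is the point of $\bd K(s)$ where $\nu=\theta$, then
\begin{equation}\label{hconv}
\bd_sh(\theta,s)=\frac1{|Dv(x(\theta,s))|},\qquad\text{and $h(\theta,\cdot)$ is convex.}
\end{equation}
The convexity is \cite[Lemma 4.1]{BS}. Moreover $h(\cdot,s)$ tends to $h_K$ as $s\to0$ and to $h_\oo$ as $s\to1$.

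The capacity $c(K)=\int|Dv|^p\,dx$ satisfies, for $0<s<1$,
\begin{equation}\label{flux}
c(K)=\int_{\bd K(s)}|Dv|^{p-1},\qquad\int_{K(s)}|Dv|^p\,dx=s\,c(K).
\end{equation}
If convex bodies $K_n$ converge to a convex body $K\subset\oo$, the boundary and interior estimates for $p$-harmonic functions \cite{HKM,Li} give $v_{K_n}\to v_K$ uniformly and in $C^1_{\rm loc}(\oo\setminus K)$. Consequently $c(K_n)\to c(K)$ and $K_n(s)\to K(s)$.

We also use the Lipschitz constant
$$
\ell(K)=\sup_{\oo\setminus K}|Dv_K|\in(0,\infty].
$$
By \eqref{hconv}, $\ell(K)\le\tau$ if and only if $h(\theta,s)\geq h_K(\theta)+s/\tau$ for all unit vectors $\theta$ and all $s$. The Minkowski combination of two capacitary functions is $p$-subharmonic \cite{CS}. By comparison, $K_\la=(1-\la)K_0+\la K_1$ therefore satisfies $K_\la(s)\supset(1-\la)K_0(s)+\la K_1(s)$. As in \cite{BS}, this gives
\begin{equation}\label{conc}
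\frac1{\ell(K_\la)}\geq\frac{1-\la}{\ell(K_0)}+\frac{\la}{\ell(K_1)},\qquad0\le\la\le1.
\end{equation}

If $K$ is a convex solution with parameter $\tau$, then \eqref{hconv} and \eqref{flux} yield
\begin{equation}\label{sol}
\bd_sh(\theta,0^+)=1/\tau,\qquad\ell(K)=\tau,\qquad c(K)=\tau^{p-1}P(K).
\end{equation}
In particular $\tau(K)$ is continuous on the set $\Sol$ of convex solutions. Taking for $\theta$ an outer normal at $z$, we also see that a convex solution satisfies
\begin{equation}\label{touch}
z\in\bd K,\quad v(x)\le A|x-z|\ \text{ for all }x\quad\Longrightarrow\quad\tau(K)\le A.
\end{equation}

\subsection{A continuation theorem}\label{browder}
We use Browder's form \cite{Br} of the Leray--Schauder principle. \emph{Let $X$ be a nonempty compact convex subset of a Banach space, $I$ a compact interval, and $T:I\times X\to X$ a continuous map. Then $\{(m,x):T(m,x)=x\}$ has a compact connected subset whose projection on $I$ is onto.}

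\section{Some auxiliary lemmas}\label{lemmas}

\begin{lemma}\label{wedge}
If $\ell(K)<\infty$, then $\bd K$ is of class $C^1$. For every $\tau>0$, the family of convex bodies $K\subset\oo$ with $\ell(K)\le\tau$ is compact.
\end{lemma}

\begin{proof}
Let $K\subset\oo$ be a nonempty compact convex set. Suppose that there is a Lipschitz function $v$ which is $p$-harmonic in $\oo\setminus K$, with $v=0$ on $K$ and $v=1$ on $\bd\oo$. We claim that $K$ has nonempty interior and $C^1$ boundary.

Otherwise $K$ has two linearly independent outer normals at some point. In suitable coordinates this point is the origin, and $K\subset\{w_0\le0\}$, where
$$
w_0=x_1+\kappa\rho,\qquad\rho=(x_1^2+x_2^2)^{1/2},\qquad0<\kappa<1.
$$
For $\rho>0$ we have $Dw_0\neq0$, and $D^2w_0$ is nonnegative and nonzero, so $\Delta_pw_0>0$. By homogeneity, $w=\rho^{-\alpha}w_0$ also satisfies $\Delta_pw>0$ for $\rho>0$, if $\alpha>0$ is small. Comparison in $\oo\cap\{w>0\}$ gives $v\geq w/\sup_\oo w$. Hence $v(te_1)\geq t^{1-\alpha}/C$ for small $t>0$, and $v$ is not Lipschitz. This proves the claim and the first assertion.

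If $\ell(K_n)\le\tau$, then $\dist(K_n,\bd\oo)\geq1/\tau$. A subsequence of $(K_n,v_{K_n})$ converges to a pair $(K,v)$ as above. By the claim $K$ is a convex body, and $\ell(K)\le\tau$.
\end{proof}

The next lemma replaces the pointwise Bernoulli condition by two inequalities which pass to the limit. The blow-up in its proof follows \cite{HS}.

\begin{lemma}\label{char}
If a convex body $K\subset\oo$ satisfies $\ell(K)\le\tau$ and $c(K)\geq\tau^{p-1}P(K)$, then it is a solution with parameter $\tau$.
\end{lemma}

\begin{proof}
By \eqref{flux},
$$
\int_{\bd K(s)}\big|\tau^{p-1}-|Dv|^{p-1}\big|\le\tau^{p-1}\big(P(K(s))-P(K)\big)\to0\qquad\text{as }s\to0.
$$
Integrating by parts outside $K(s)$ and letting $s\to0$, we get
\begin{equation}\label{riesz}
\int|Dv|^{p-2}Dv\cdot D\varphi\,dx=-\tau^{p-1}\int_{\bd K}\varphi,\qquad\varphi\in C_c^\infty(\oo).
\end{equation}
Let $x_j\in\oo\setminus K$ approach $\bd K$. Let $z_j$ be the point of $K$ nearest to $x_j$, let $\delta_j=|x_j-z_j|$, and choose rotations $R_j$ with $x_j=z_j+\delta_jR_je_N$. Along a subsequence, the $\tau$-Lipschitz functions $v_j(y)=v(z_j+\delta_jR_jy)/\delta_j$ converge locally uniformly to a function $v_\infty$. Since $\bd K$ is $C^1$, their zero sets converge to $\{y_N\le0\}$. In $\{y_N>0\}$ the convergence is $C^1_{\rm loc}$, and $v_\infty$ is $p$-harmonic there.

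The sets $\{v_\infty\le s\}$, $s\geq0$, are closed, convex and contain $\{y_N\le0\}$. So $v_\infty$ depends only on $y_N$, and therefore $v_\infty=\alpha y_N^+$ with $\alpha\geq0$. Passing to the limit in the rescaled form of \eqref{riesz} gives $\alpha=\tau$. Hence $|Dv(x_j)|=|Dv_j(e_N)|\to\tau$.
\end{proof}

\begin{lemma}\label{ball}
There is $C_0=C_0(N,p)\geq2$ with the following property. Suppose that the convex body $K\subset\oo$ contains a ball of radius $r$, and that $B(y,r)\subset\oo$ for some $y\notin K$. Then there is $z\in\bd K$ such that
$$
\dist(z,\bd\oo)\geq r/2,\qquad v(x)\le C_0|x-z|/r\quad\text{for all }x.
$$
If $K$ is a solution, then $\tau(K)\le C_0/r$.
\end{lemma}

\begin{proof}
Move a ball of radius $r/2$ along the segment from the center of the first ball to $y$. We find a ball $B(y',r/2)\subset K$ which touches $\bd K$ at a point $z$, and $B(y',r)\subset\oo$ by convexity. Now compare $u$ with the radial capacitary function of these two concentric balls. The last assertion follows from \eqref{touch}.
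\end{proof}

The following sliding argument is in the spirit of \cite{A2,CT1,BS}.

\begin{lemma}\label{slide}
Let $K$ be a convex solution which contains a convex body $L$ with $\ell(L)<\tau(K)$. Then $L\subset\inte K$, and $K$ contains every convex body $M\subset\oo$ with $\ell(M)\le\tau(K)$.
\end{lemma}

\begin{proof}
If $z\in L\cap\bd K$, then $v_K(x)\le v_L(x)\le\ell(L)|x-z|$, against \eqref{touch}. By \eqref{conc}, the bodies $L_\la=(1-\la)L+\la M$ satisfy $\ell(L_\la)<\tau(K)$ for $\la<1$. So none of them can touch $\bd K$ from inside. By continuity they all lie in $K$, and so does $M$.
\end{proof}

We shall need estimates which are uniform over all convex domains contained in the slab $\Sigma=\{0<x_N<1\}$.

\begin{lemma}\label{decay}
Let $K\subset\oo\subset\Sigma$, with $K$ a convex body. There are $C,\gamma>0$, depending only on $N$ and $p$, such that for $x\in\oo\setminus K$
\begin{align}
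|Du(x)|&\le\frac C\rho\sup_{B(x,\rho)}u&&\text{if }0<\rho\le\dist(x,K),\label{grad}\\
u(x)+|Du(x)|&\le C\min\{1,c(K)^{\frac1{p-1}}\}\,e^{-\gamma\dist(x,K)}&&\text{if }\dist(x,K)\geq1.\label{exp}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta=\dist(x,\bd\oo)$. If $\delta\geq\rho/8$, then \eqref{grad} is the interior gradient estimate. Otherwise take an exterior ball of radius $\rho/4$ at the point of $\bd\oo$ nearest to $x$. A radial barrier gives $u\le C\delta\rho^{-1}\sup_{B(x,\rho)}u$ in $B(x,\delta)$, and we apply the interior estimate in that ball.

The function $u$ is $p$-subharmonic in $\rn\setminus K$. The local boundedness estimate \cite[Chapter 3]{HKM} gives, for every $t>0$,
\begin{equation}\label{moser}
u(x)\le C_t\Big(\rho^{-N}\int_{B(x,\rho)}u^t\Big)^{1/t},\qquad0<\rho\le\dist(x,K).
\end{equation}
Let $M(R)$ be the supremum of $u$ on $\{\dist(\cdot,K)\geq R\}$. Since $u=0$ outside $\Sigma$, \eqref{moser} with $t=1$ gives $M(R+\rho)\le C\rho^{-1}M(R)$. Fixing $\rho=2C$, we see that $M$ decays exponentially.

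By the Poincar\'e inequality in $\Sigma$ and \eqref{flux},
$$
\la^p|\{u>\la\}|\le\int|D\min\{u,\la\}|^p\,dx\le\la\,c(K),\qquad\la>0.
$$
Inserting this in \eqref{moser} with $t=(p-1)/2$ and $\rho=1/2$, we get $M(1/2)\le Cc(K)^{1/(p-1)}$. Also $M\le1$. Together with \eqref{grad}, this proves \eqref{exp}.
\end{proof}

Finally we record the Rellich--Pohozaev identity of the problem.

\begin{lemma}
Let $K$ be a convex solution, $0<s<1$ and $X\in C^1(\rn;\rn)$. Then
\begin{equation}\label{poho}
(p-1)\int_{\bd K(s)}|Dv|^pX\cdot\nu=(p-1)\tau^p\int_K\dive X+\int_{K(s)\setminus K}|Dv|^p\big(p\,\nu\cdot DX\nu-\dive X\big).
\end{equation}
In particular
\begin{equation}\label{force}
\int_{\bd K(s)}|Dv|^p\,\nu=0.
\end{equation}
\end{lemma}

\begin{proof}
The tensor $|Dv|^p(p\,\nu\otimes\nu-I)$ is divergence free in $\oo\setminus K$. Apply it to $X$, use the divergence theorem in $K(s)\setminus K(s')$, and let $s'\to0$.
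\end{proof}

\section{A connected family of convex solutions}\label{secbranch}

We replace the gradient condition by the requirement that $\bd K$ be at constant distance from a nearby level surface. This discretization goes back to Acker's operator method \cite{A1} and is studied in \cite{GGS}. Here we prescribe the volume of $K$ instead of the distance, and we find fixed points by topology instead of monotonicity. This is what gives access to unstable solutions.

\begin{prop}\label{continuum}
Let $0<m_0<m_1<|\oo|$. There is a compact connected set of convex solutions whose volumes fill $[m_0,m_1]$.
\end{prop}

\begin{proof}
Write $\oo^r=\{x\in\oo:\dist(x,\bd\oo)\geq r\}$. Fix $r>0$ so small that $|\oo^r|>m_1$ and every convex body in $\oo$ of volume at least $m_0$ contains a ball of radius $r$. Set $\eta=r/(2C_0)$, and let $X$ be the family of convex bodies $K\subset\oo^\eta$ with $|K|\geq m_0$. Through support functions, $X$ is a subset of $C(S^{N-1})$. It is compact by Blaschke's theorem and convex by the Brunn--Minkowski inequality.

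\emph{Step 1: the discrete problem.} Fix $\ep\in(0,1)$. For $K\in X$ let
$$
\rho_K(x)=\max_{|\theta|=1}\big(x\cdot\theta-h_{K(\ep)}(\theta)\big)
$$
be the signed distance from $\bd K(\ep)$. It is convex in $x$, depends continuously on $K$ in the uniform norm, and has level sets of measure zero. The function $t\mapsto|\oo^\eta\cap\{\rho_K\le t\}|$ is continuous, and it is strictly increasing as long as its value lies in $(0,|\oo^\eta|)$. For $m\in[m_0,m_1]$ we may thus define
$$
T(m,K)=\oo^\eta\cap\{\rho_K\le-\delta\},
$$
where $\delta=\delta(m,K)\in\R$ is the unique number for which this set has volume $m$. Both $\delta$ and $T:[m_0,m_1]\times X\to X$ are continuous. By \S\ref{browder}, there is a compact connected set $\CC_\ep\subset X$ of bodies satisfying $K=T(|K|,K)$ whose volumes fill $[m_0,m_1]$.

\emph{Step 2: estimates.} Let $K\in\CC_\ep$. Since $|\oo^r|>|K|$, Lemma \ref{ball} applies. The point $z$ that it provides lies in $\bd K\cap\inte\oo^\eta$, so $\rho_K(z)=-\delta$. As $K\subset\inte K(\ep)$, we have $\delta>0$, and $v=\ep$ at some point at distance $\delta$ from $z$. Hence
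$$
\tau:=\ep/\delta\le C_0/r.
$$
From $K\subset\{\rho_K\le-\delta\}$ we get $h(\theta,\ep)\geq h_K(\theta)+\ep/\tau$. By \eqref{hconv},
\begin{equation}\label{d1}
|Dv|\le\tau\quad\text{in }\oo\setminus K(\ep),\qquad h_\oo\geq h_K+1/\tau.
\end{equation}
Thus $\tau\geq1/\diam\oo$ and $K\subset\oo^{2\eta}$. The convex set $\{\rho_K\le-\delta\}$ therefore meets $\oo^\eta$ only at interior points. So it is contained in $\oo^\eta$, and it equals $K$.

By \eqref{shell}, $|K(\ep)\setminus K|\le\delta P(K(\ep))$. By the coarea formula, $\int_{K(\ep)}|Dv|\geq\ep P(K)$. Then \eqref{flux} and H\"older's inequality give
$$
\ep\,c(K)\geq\frac{(\ep P(K))^p}{(\delta P(K(\ep)))^{p-1}}.
$$
Choose the origin so that $B(0,r)\subset K$. Then $B(0,r+\delta)\subset K(\ep)$, whence $\frac r{r+\delta}K(\ep)+B(0,\delta)\subset K(\ep)$. This means that $\frac{r}{r+\delta}K(\ep)\subset K$. We conclude that
\begin{equation}\label{d2}
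c(K)\geq(1+\delta/r)^{-(N-1)(p-1)}\,\tau^{p-1}P(K),\qquad\delta\le\ep\diam\oo.
\end{equation}

\emph{Step 3: the limit.} Along a sequence $\ep\to0$, the sets $\CC_\ep$ converge, in the Hausdorff metric on the compact subsets of $X$, to a compact connected set $\CC_0$. Its volumes fill $[m_0,m_1]$. Each $K\in\CC_0$ is a limit of elements of $\CC_\ep$, and we may assume that their parameters converge to some $\tau\in(0,\infty)$. By \eqref{d1} and \eqref{d2}, $\ell(K)\le\tau$ and $c(K)\geq\tau^{p-1}P(K)$. Lemma \ref{char} shows that $K$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branch}, parts (i) and (ii)]
Let $\La$ be the infimum of $\ell$ over all convex bodies in $\oo$. It is finite, because $\ell$ is finite on balls. By Lemma \ref{wedge} it is attained, so it is positive, and we can choose a minimizer $K_*$ of largest volume. By \eqref{sol}, $\tau\geq\La$ on $\Sol$.

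Set $\CC^+=\{K\in\Sol:K\supset K_*\}$, a closed subset of $\Sol$. If $K\in\CC^+$ and $K\neq K_*$, then $\tau(K)>\La$ by the choice of $K_*$, and Lemma \ref{slide} gives $K_*\subset\inte K$. Thus $\CC^+\setminus\{K_*\}$ is open in $\Sol$.

If $m_0<|K_*|$ and $m_1$ is close to $|\oo|$, the connected set of Proposition \ref{continuum} meets both $\CC^+$ and its complement. It must therefore contain $K_*$. So $K_*$ is a solution, and its connected component $\CC$ in $\Sol$ contains solutions of every volume in $(0,|\oo|)$.

Put $\CC^-=(\CC\setminus\CC^+)\cup\{K_*\}$. The sets $\CC^-$ and $\CC\cap\CC^+$ are closed in $\CC$, cover it, and meet in one point. Hence both are connected. The first contains solutions of arbitrarily small volume, and the second contains solutions of volume arbitrarily close to $|\oo|$. By Lemma \ref{wedge}, $\tau$ is unbounded on each of them. Being continuous, it takes every value in $[\La,\infty)$ on each of them.

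By Lemma \ref{slide}, every $K\in\CC^+\setminus\{K_*\}$ contains all the convex solutions with parameter at most $\tau(K)$. So $\CC^+$ has exactly one element for each $\tau\geq\La$, and $\CC^+\subset\CC$. Finally, $K_*$ is a limit of other elements of the connected set $\CC^+$, so it contains every convex solution with parameter $\La$.
\end{proof}

\section{Small solutions}\label{secsmall}

Thin infinite cylinders satisfy the Bernoulli condition. A priori, then, the branch $\CC^-$ might collapse onto a segment or onto some other convex set of lower dimension. We now exclude this, in a form that also covers domains converging to a slab.

\begin{prop}\label{point}
Let $\oo_n$ be bounded convex domains which contain a fixed ball $B(y_0,r_0)$ and lie in a fixed slab. Let $K_n$ be uniformly bounded convex solutions in $\oo_n$. If $|K_n|\to0$, then $\diam K_n\to0$.
\end{prop}

\begin{proof}
After a similarity we may assume that the slab is $\Sigma$. Suppose that, along a subsequence, $K_n$ converges to a convex set $K_\infty$ of dimension $j\geq1$. Then $j\le N-1$. We denote by $r_n$ the inradius of $K_n$, by $c_n$ its capacity and by $\tau_n$ its parameter. Constants are independent of $n$.

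We have $r_n\to0$, and for large $n$ the body $K_n$ does not contain $B(y_0,r_0/2)$. By \eqref{sol}, \eqref{shell} and Lemma \ref{ball},
\begin{equation}\label{sigma}
\sigma_n:=\frac{\tau_n^p|K_n|}{c_n}=\frac{\tau_n|K_n|}{P(K_n)}\le\tau_nr_n\le C_0.
\end{equation}
For any $y\in\rn$, identity \eqref{poho} with $X=x-y$ reads
\begin{equation}\label{dil}
(p-1)\int_{\bd K_n(s)}|Dv_n|^p(x-y)\cdot\nu=c_n\big(N(p-1)\sigma_n+(p-N)s\big).
\end{equation}

\emph{Step 1: thin level sets.} Let $s_n\in(0,1)$ satisfy $\sigma_n\le Cs_n$. Assume that the sets $K_n(s_n)$ are uniformly bounded and that their minimal widths $w_n$ tend to $0$. We claim that, for any choice of $y_n\in K_n$,
\begin{equation}\label{tang}
\int_{K_n(s_n)\setminus K_n}|Dv_n|^p\,(x-y_n)\cdot\nu\,dx=o(s_nc_n).
\end{equation}
Note that $0\le(x-y_n)\cdot\nu\le C$ on the domain of integration. Fix $M>0$ and $\eta\in(0,1)$, and split this domain into three parts.

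By the coarea formula and \eqref{dil}, the part where $|Dv_n|>Ms_n$ contributes at most
$$
\frac1{Ms_n}\int_0^{s_n}\int_{\bd K_n(s)}|Dv_n|^p(x-y_n)\cdot\nu\;ds\le\frac CM\,s_nc_n.
$$
By \eqref{flux}, the part outside $K_n((1-\eta)s_n)$ contributes at most $C\eta s_nc_n$. The Poincar\'e inequality for $(s_n-v_n)^+$ gives
$$
(\eta s_n)^p\,|K_n((1-\eta)s_n)|\le w_n^p\,s_nc_n,
$$
so the remaining part contributes at most $C(Mw_n/\eta)^ps_nc_n$. Letting $n\to\infty$, and then $M\to\infty$ and $\eta\to0$, we obtain \eqref{tang}.

Passing to a subsequence, either $\sigma_n\to0$ or $\inf\sigma_n>0$.

\emph{Step 2: the case $\sigma_n\to0$.} Take $s_n=\sqrt{\sigma_n}$. The sets $K_n(s_n)$ are uniformly bounded by \eqref{exp}. Suppose that their widths do not tend to $0$. Then, along a subsequence, they contain a fixed ball. By \eqref{grad}, a further subsequence of $u_n$ converges locally uniformly in the connected set $\rn\setminus K_\infty$. The limit $u\le1$ is $p$-harmonic where it is positive, and it equals $1$ somewhere. By the strong maximum principle $u\equiv1$, which is absurd because $u=0$ outside $\Sigma$. So Step 1 applies.

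We use \eqref{poho} with $s=s_n$ and $X=|x-y_n|^p(x-y_n)$, where $y_n\in K_n$. The left-hand side is nonnegative, and
$$
p\,\nu\cdot DX\nu-\dive X=-N|x-y_n|^p+p^2|x-y_n|^{p-2}\big((x-y_n)\cdot\nu\big)^2 .
$$
The last term is at most $C(x-y_n)\cdot\nu$. By \eqref{tang},
$$
\int_{K_n(s_n)}|Dv_n|^p|x-y_n|^p\,dx\le C\sigma_nc_n+o(s_nc_n)=o(s_nc_n).
$$
Apply this to the two endpoints of a diameter of $K_n$, and add. Since $\diam K_n$ is bounded away from $0$, \eqref{flux} gives $s_nc_n=o(s_nc_n)$, a contradiction.

\emph{Step 3: the case $\inf\sigma_n>0$.} Choose $t_n\to1$ such that $K_n(t_n)\supset B(y_0,r_0/2)$, and set $\Gamma_n=\bd K_n(t_n)$. By \eqref{dil} with $y=y_0$,
\begin{equation}\label{Gam}
\int_{\Gamma_n}|Dv_n|^p\le Cc_n.
\end{equation}
We estimate $c_n=\int_{\Gamma_n}|Dv_n|^{p-1}$ by H\"older's inequality inside a large fixed ball, and by \eqref{exp} outside it. This gives $c_n\le Cc_n^{(p-1)/p}+C$, so $c_n$ is bounded.

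On the other hand, $K_n$ contains a ball of radius $r_n$ and a $j$-dimensional simplex which does not degenerate as $n\to\infty$. Hence $|K_n|\geq r_n^{N-j}/C$. By \eqref{sigma} we have $\tau_nr_n\geq1/C$, and so
$$
c_n=\tau_n^p|K_n|/\sigma_n\geq r_n^{N-j-p}/C.
$$
It follows that $j\le N-p$. In particular $p<N$, and $K_\infty$ has finite $\Ha^{N-p}$ measure, hence zero $p$-capacity \cite[Chapter 2]{HKM}. The capacitary functions of $K_n$ relative to $\rn$ therefore tend to $0$ in $L^{Np/(N-p)}$, and they dominate $u_n$. By Lemma \ref{decay},
\begin{equation}\label{far}
u_n+(1+|x|)|Du_n|\to0\quad\text{uniformly outside every neighborhood of }K_\infty.
\end{equation}

Thus Step 1 applies with $s_n=s$, for any fixed $s<1$. For $y,y'\in K_n$ we have $|(y-y')\cdot\nu|\le(x-y)\cdot\nu+(x-y')\cdot\nu$, and the energy outside $K_n(s)$ equals $(1-s)c_n$. So \eqref{tang} implies
\begin{equation}\label{tang2}
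\int_{\oo_n\setminus K_n}|Dv_n|^p\,|e\cdot\nu|\,dx=o(c_n)\qquad\text{for every $e$ parallel to }K_\infty.
\end{equation}
Fix $z\in K_\infty$, and let $\Pi$ be the orthogonal projection onto the $(N-j)$-dimensional space of vectors normal to $K_\infty$. We use \eqref{poho} with $s=t_n$ and $X=\Pi(x-z)$. Since $X=0$ on $K_\infty$, the left-hand side is $o(c_n)$ by \eqref{Gam} and \eqref{far}. Dividing by $c_n$ and using \eqref{tang2}, we find
$$
(N-j)\big((p-1)\sigma_n-1\big)+p\to0.
$$
But \eqref{dil}, with $y=y_0$ and $s=t_n$, gives
$$
0\le N\big((p-1)\sigma_n-1\big)+p+o(1)\to p-\frac{Np}{N-j}<0.
$$
This contradiction ends the proof.
\end{proof}

\begin{cor}\label{compact}
Let $\oo_n$ be as in Proposition \ref{point}, and assume that they converge to a bounded convex domain $\oo$, or locally to a slab $\oo$. Let $K_n$ be convex solutions in $\oo_n$ which converge to a compact set $K$ that is neither a point nor $\overline\oo$. Then $K$ is a convex body contained in $\oo$, and a subsequence of $u_n$ converges uniformly to a function $u$ such that $(K,u)$ solves \eqref{B} for some $\tau$.
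\end{cor}

\begin{proof}
By Proposition \ref{point}, $K$ has nonempty interior. By Lemma \ref{ball}, the parameters $\tau_n$ are bounded. Along a subsequence, $\tau_n\to\tau$ and $u_n\to u$ uniformly. The limit is $\tau$-Lipschitz, equals $1$ on $K$, vanishes outside $\oo$, and is $p$-harmonic in $\oo\setminus K$. In particular $K\subset\oo$. The sets $\{u>t\}$, $0<t<1$, are convex, and they are bounded by \eqref{exp}. The flux of $u$ through a fixed smooth hypersurface surrounding $K$ equals $\lim c_n=\tau^{p-1}P(K)$. Now apply Lemma \ref{char} to $K$ in the domain $\{u>1/2\}$, where the capacitary function is $2u-1$ and the parameter is $2\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branch}, parts (iii) and (iv)]
A solution $K_n\notin\CC^+$ does not contain $K_*$, so it misses a point at distance at least $\dist(K_*,\bd\oo)$ from $\bd\oo$. If $\tau(K_n)\to\infty$, Lemma \ref{ball} shows that the inradius of $K_n$ tends to $0$. Hence $|K_n|\to0$, and (iii) follows from Proposition \ref{point}.

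We have seen that $\CC$ contains solutions of all volumes. It therefore contains solutions arbitrarily close to $\overline\oo$ and, by (ii) and (iii), solutions of arbitrarily small diameter. By connectedness it takes all the intermediate diameters. Finally, let $x\in\oo$ lie on no $\bd K$ with $K\in\CC$. Then $\{K\in\CC:x\in K\}$ is open, closed and nonempty, so $x$ belongs to every $K\in\CC$. At most one point can do so.
\end{proof}

\begin{proof}[Proof of Theorem \ref{center}]
It is enough to consider a subsequence with $K_n\to\{x_0\}$, $x_0\in\overline\oo$. Let $G$ be the Green function of $\oo$. By \eqref{riesz}, $U_n=u_n/c_n$ is the average of $G(\cdot,y)$ over $y\in\bd K_n$.

Suppose that $x_0\in\bd\oo$. Then $G$ is bounded above by the Green function of a supporting half-space at $x_0$. So $U_n\to0$ uniformly outside every neighborhood of $x_0$, and by \eqref{grad} the same holds for $DU_n$. Fix a ball $B(y_0,2\rho)$ with closure in $\oo$, and let $\Gamma_n$ be a level surface of $U_n$ enclosing it. On $\Gamma_n\cap B(x_0,\rho)$ we have $(x_0-y_0)\cdot\nu\geq\rho$. Hence \eqref{force} gives
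$$
\int_{\Gamma_n\cap B(x_0,\rho)}|DU_n|^2\le C\int_{\Gamma_n\setminus B(x_0,\rho)}|DU_n|^2\to0.
$$
This is impossible, because $\int_{\Gamma_n}|DU_n|=1$ and $\Gamma_n$ has bounded area.

So $x_0\in\oo$, and $U_n\to U=G(\cdot,x_0)$ in $C^1_{\rm loc}(\oo\setminus\{x_0\})$. The tensor $2DU_n\otimes DU_n-|DU_n|^2I$ is divergence free. By \eqref{force}, its flux through any sphere in $\oo$ surrounding $K_n$ vanishes. In the limit, with $\mathbf n$ the outer normal,
$$
\int_{\bd B(x_0,\rho)}\big(2(DU\cdot\mathbf n)DU-|DU|^2\mathbf n\big)=0\qquad\text{for small }\rho.
$$
Write $U$ as the fundamental solution minus $H(\cdot,x_0)$. As $\rho\to0$, the integral tends to $2D_xH(x_0,x_0)$, which is the gradient of the Robin function at $x_0$. Hence $x_0$ is the harmonic center.
\end{proof}

\section{Flat cones and the proof of Theorem \ref{nofol}}\label{seccone}

From now on $N\geq3$. We first show that bounded convex solutions in the slab are round. The argument is a differential form of continuous Steiner symmetrization (compare \cite{Bk}), and it needs no further regularity of the free boundary.

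\begin{lemma}\label{round}
Let $(K,u)$ be a solution in $\Sigma$ obtained as in Corollary \ref{compact}. Then $K$ is a body of revolution about a line parallel to $e_N$.
\end{lemma}

\begin{proof}
We have $u>0$ in $\Sigma$, and $Du$ is bounded and decays exponentially. Lewis's theorem applies in each bounded convex domain $\{u>t\}$. Write $x=(x_1,y)$, and let $K'(s)$ be the projection of $K(s)$ on the $y$-space. Then
$$
K(s)=\{(x_1,y):\ y\in K'(s),\ -b_-(y,s)\le x_1\le b_+(y,s)\}.
$$
The functions $b_\pm$ are smooth in the connected open set $Q=\{(y,s):0<s<1,\ y\in\inte K'(s)\}$, and $\bd_sb_\pm>0$.

Let $\nabla$ denote the gradient in $(y,s)$. On each of the two sheets, the change of variables $x_1=\pm b_\pm(y,s)$ turns $\int|Dv|^p\,dx$ into $\int\Phi(\nabla b_\pm)\,dy\,ds$, where
$$
\Phi(q,\la)=\la\,\big|(1,q)/\la\big|^p,\qquad q\in\R^{N-1},\ \la>0.
$$
The function $\Phi$ is strictly convex, because $|\cdot|^p$ is and $(1,q)/\la$ determines $(q,\la)$. As $v$ is $p$-harmonic, the two fields
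$$
D\Phi(\nabla b_\pm)=-\big(p|Dv|^{p-2}D_yv,\ (p-1)|Dv|^p\big)\Big|_{x=(\pm b_\pm,y)}
$$
are divergence free in $Q$. Let $J=D\Phi(\nabla b_+)-D\Phi(\nabla b_-)$ and $\zeta=\arctan(b_+-b_-)$. Then
$$
\dive(\zeta J)=\frac{J\cdot\nabla(b_+-b_-)}{1+(b_+-b_-)^2}\geq0,
$$
with equality only where $\nabla b_+=\nabla b_-$.

By the strict convexity of $K(s)$, the two points $(\pm b_\pm,y)$ merge as $y\to\bd K'(s)$. So $J\to0$ at the lateral boundary of $Q$, uniformly for $0<s_0\le s\le s_1<1$. We apply the divergence theorem with each $K'(s)$ replaced by a slightly smaller homothetic copy, and pass to the limit. This gives
$$
\int_{Q\cap\{s_0<s<s_1\}}\dive(\zeta J)\le C\big(E(s_0)+E(s_1)\big),
$$
where
$$
E(s)=\int_{K'(s)}\Big||Dv(b_+,y)|^p-|Dv(-b_-,y)|^p\Big|\,dy.
$$
The Bernoulli condition gives $E(s)\to0$ as $s\to0$. As $s\to1$, we have $b_\pm(y,s)\to\infty$ for each $y$, so $E(s)\to0$ by exponential decay and dominated convergence.

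Thus $b_+-b_-$ is constant, and $K$ is symmetric about a hyperplane orthogonal to $e_1$. The same holds for every direction orthogonal to $e_N$, and all these hyperplanes contain the barycenter of $K$.
\end{proof}

We now locate the solutions in the cones \eqref{cone}. For $0<a<1$ and $0<\ep<1/2$, these are bounded convex domains contained in $\Sigma$. They increase to $\Sigma$ as $\ep\to0$.

\begin{prop}\label{position}
There are $a_0\in(0,1)$ and $C_1>1$, depending only on $N$ and $p$, with the following property. For every $a\in[a_0,1)$ and $d\geq2$ there is $\ep_0>0$ such that, if $\ep<\ep_0$, every convex solution $K$ of diameter $d$ in $\oo_{a,\ep}$ satisfies
\begin{equation}\label{pos}
\frac{d}{C_1\sqrt{1-a}}\le|x'|\le\frac{C_1d}{\sqrt{1-a}}\qquad\text{for all }x\in K.
\end{equation}
\end{prop}

\begin{proof}
In this proof all constants depend only on $N$ and $p$. Write $\oo=\oo_{a,\ep}$ and $g(x')=1-\ep(|x'|-ax_1)$, so that $|Dg|\le1$. Let $K$ be a convex solution of diameter $d$, with parameter $\tau$ and capacity $c$. Let $\xi\in\R^{N-1}$ be the projection of an arbitrary point of $K$.

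\emph{Step 1: balance of forces.} The gradient of $u$ is bounded by $\tau$. By \cite{Li} it is continuous up to the smooth part of $\bd\oo$, whose complement in $\bd\oo$ is closed and $\Ha^{N-1}$-null. We may therefore let $s\to1$ in \eqref{flux} and \eqref{force}:
$$
\int_{\bd\oo}|Du|^{p-1}=c,\qquad\int_{\bd\oo}|Du|^p\,\nu=0.
$$
Set $f(x')=|Du(x',g(x'))|^p$ where $g>0$, and $f=0$ elsewhere. Let $F=\int f\,dx'$. The vertical component of the second identity says that the integral of $|Du|^p$ over the base of the cone equals $F$. Hence $\int_{\bd\oo}|Du|^p\le3F$, and in particular $F>0$. The horizontal components say that the probability measure $d\mu=F^{-1}f\,dx'$ satisfies
\begin{equation}\label{balance}
\int\frac{x'}{|x'|}\,d\mu=a\,e_1.
\end{equation}

\emph{Step 2: the upper bound.} If $|x'-\xi|\geq2d$, then $\dist(x,K)\geq|x'-\xi|/2$, and \eqref{exp} gives
\begin{equation}\label{tail}
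|Du(x)|\le C\,c^{\frac1{p-1}}e^{-\gamma|x'-\xi|/2}.
\end{equation}
So there is $A\geq2$ such that the part of $\bd\oo$ where $|x'-\xi|\le Ad$ carries at least half of the flux $c$. This part has area at most $Cd^{N-1}$, and H\"older's inequality yields
\begin{equation}\label{Flow}
c^{\frac p{p-1}}\le C\,F\,d^{\frac{N-1}{p-1}}.
\end{equation}
By \eqref{tail} and \eqref{Flow}, we have $f/F\le Ce^{-\gamma|x'-\xi|/4}$ for $|x'-\xi|\geq2d$. Therefore
\begin{equation}\label{var}
\int|x'-\xi|^2\,d\mu\le Cd^2.
\end{equation}
If $\xi\neq0$, then \eqref{balance} and \eqref{var} give
$$
1-a\le\int\Big(1-\frac{x'}{|x'|}\cdot\frac\xi{|\xi|}\Big)d\mu=\frac12\int\Big|\frac{x'}{|x'|}-\frac\xi{|\xi|}\Big|^2d\mu\le\frac2{|\xi|^2}\int|x'-\xi|^2d\mu\le\frac{Cd^2}{|\xi|^2}.
$$
This is the upper bound in \eqref{pos}. It holds for all $a$ and $\ep$.

\emph{Step 3: solutions are wide.} We claim that, for fixed $a$ and $d$ and for $\ep$ small enough,
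\begin{equation}\label{wide}
P(K)\geq\omega_{N-1}(d/4)^{N-1}.
\end{equation}
Suppose that \eqref{wide} fails for solutions $K_n$ of diameter $d$ in $\oo_{a,\ep_n}$, with $\ep_n\to0$. By Step 2 they are uniformly bounded. By Corollary \ref{compact} and Lemma \ref{round}, a subsequence converges to a convex body of revolution about a vertical axis, with diameter $d\geq2$ and height at most $1$. Its horizontal projection is a ball of radius at least $d/4$, so its perimeter is at least $2\omega_{N-1}(d/4)^{N-1}$. This is a contradiction.

\emph{Step 4: the lower bound.} Since $c=\tau^{p-1}P(K)$, inequalities \eqref{Flow} and \eqref{wide} give $F\geq\tau^pd^{N-1}/C$. As $f\le\tau^p$, the density of $\mu$ is at most $Cd^{1-N}$. In view of \eqref{var}, we can choose first $A'$ large and then $\beta>0$ small so that
$$
\mu\big(\{|x'-\xi|\le A'd,\ |x_2|\geq\beta d\}\big)\geq\frac12.
$$
Here we use $N\geq3$, which makes $x_2$ a horizontal coordinate. Since $1-x_1/|x'|\geq x_2^2/(2|x'|^2)$, identity \eqref{balance} gives
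$$
1-a=\int\Big(1-\frac{x_1}{|x'|}\Big)d\mu\geq\frac{\beta^2d^2}{4(|\xi|+A'd)^2}.
$$
Thus $|\xi|\geq\frac{\beta d}{2\sqrt{1-a}}-A'd$. The lower bound in \eqref{pos} follows as soon as $\sqrt{1-a}\le\beta/(4A')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nofol}]
Take $a=a_0$ and $d_i=(2C_1^2)^i$ for $i=1,\dots,k$. Choose $\ep$ so small that Proposition \ref{position} applies to every $d_i$ and $\diam\oo_{a,\ep}>d_k$. The ranges \eqref{pos} for different $i$ do not overlap. So (ii) holds in $\oo_{a,\ep}$.

Property (ii) persists for all convex domains close enough to $\oo_{a,\ep}$. Otherwise there would be indices $i\neq j$, domains $\oo_n\to\oo_{a,\ep}$, and intersecting convex solutions in $\oo_n$ of diameters $d_i$ and $d_j$. By Corollary \ref{compact}, their limits along a subsequence would violate (ii) in $\oo_{a,\ep}$. We take as our family an open neighborhood of $\oo_{a,\ep}$ in which (ii) holds and $\diam\oo>d_k$. Property (i) then follows from Theorem \ref{branch}(iv).

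To prove (iii), fix two disjoint convex solutions $L_1,L_2$ in $\oo$. The set $\{K\in\CC:K\supset L_1\cup L_2\}$ is closed in $\CC$. By Theorem \ref{branch}(iv), it is neither empty nor all of $\CC$. Since $\CC$ is connected, this set is not open. So there are solutions $K_n$ which converge to a body containing $L_1\cup L_2$ and which do not contain one of the two, say $L_1$. For large $n$, the interior of $K_n$ meets the interiors of both $L_1$ and $L_2$. In particular $K_n\not\subset L_1$. Hence $\bd K_n$ and $\bd L_1$ cross.
\end{proof}

\begin{remark}
The counterexample needs three independent directions: one in which the domain is thin, one along which the solutions move, and one across which they spread. It therefore says nothing about planar domains.

The disjoint and crossing solutions found above are not claimed to share the same parameter $\tau$. So Theorem \ref{nofol} does not decide whether, for $N\geq3$, there are exactly two convex solutions for each $\tau>\La$. We expect that there are. In that case $\CC$ would be the set of all convex solutions, and the picture in a convex domain would differ from the one in a ball only in the possible lack of nestedness along $\CC^-$.
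\end{remark}

\end{document}
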